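\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}_\sigma(I^\infty)}
\newcommand{\dime}{\dim_\psi}
\newcommand{\dimh}{\dim_H}
\newcommand{\as}{\underline{s}}
\newcommand{\ys}{\overline{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}

\begin{document}

\title[A counting proof for natural invariant measures]
{A counting proof of the existence of natural invariant measures on
iterated function systems}
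\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of K\"aenm\"aki's theorem that every
cylinder function has an ergodic equilibrium measure, and of its
consequence that a typical self--affine set carries an ergodic
invariant measure of full Hausdorff dimension. The existence, the
ergodicity and the local behaviour of the measure all come from the
convergence of one geometric series. No ergodic theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

On a self--conformal set with enough separation, thermodynamical
formalism produces an ergodic invariant measure whose Hausdorff
dimension is that of the set. For self--affine sets the natural
potential, the singular value function of Falconer \cite{fa}, is only
submultiplicative, and the classical theory does not apply.
K\"aenm\"aki \cite{ka} introduced cylinder functions to handle such
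potentials and proved that the topological pressure is always attained
as a sum of entropy and energy,
\begin{equation} \label{eq:equilibrium}
  P(t) = h_\mu + E_\mu(t),
\end{equation}
by an ergodic invariant measure $\mu$ \cite[Theorems 2.6 and 4.1]{ka}.
He deduced that when $P(t)=0$, this measure has full dimension on the
symbol space and on typical self--affine sets \cite[Theorems 4.3 and
4.5]{ka}. Our aim is to give a simpler proof of these results under
the same hypotheses.

The original proof has been streamlined since. The transfer operator
can be left out, see \cite[Remark 2.7]{ka} and \cite{ka2}, and
Choquet's theorem can be replaced by the choice of an extreme point,
see Feng \cite[Section 3]{fe} and compare K\"aenm\"aki and Vilppolainen
\cite{kv}. The shortest route we know still needs three separate
arguments before any geometry enters. First, a solution of
\eqref{eq:equilibrium} is built by the method of Misiurewicz
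\cite{mi}, in which weighted measures are averaged along the shift and
their entropy and energy are estimated on blocks of a fixed length at
every offset; see Cao, Feng and Huang \cite{cfh} for the general
subadditive version. Second, entropy and energy are shown to be affine
and upper semicontinuous, which gives an ergodic solution. Third, the
Shannon--McMillan--Breiman theorem and Kingman's subadditive ergodic
theorem turn \eqref{eq:equilibrium} into a bound for the measures of
typical cylinders.

We replace all three by one estimate, Lemma \ref{thm:counting}. It
implies that the solutions of \eqref{eq:equilibrium} are described by
a family of linear inequalities, and equally by an almost everywhere
upper bound for the measures of cylinders. The linear inequalities
have a common solution by compactness. The upper bound passes to
restrictions of a measure, which gives ergodicity, and it is also
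exactly what the dimension estimates need. Besides the lemma we use
Jensen's inequality, Fatou's lemma and the weak compactness of the set
of invariant measures. About entropy we need only its definition. The
dimension results are obtained at once for all equilibrium measures,
ergodic or not.

The ingredients have a history. Cutting an orbit greedily into
selected blocks and leftover pieces is the device behind the proofs of
ergodic theorems by Katznelson and Weiss \cite{kw}, Ornstein and Weiss
\cite{ow} and Steele \cite{st}. Summing over concatenations of words
from a cover of small weight goes back to Bowen \cite{bo} and Falconer
\cite{fa}, and appears also in \cite[Theorem 3.2]{ka}. Sorting orbits
by a finite cover of the space of measures is the usual way to prove
large deviation upper bounds. The relation between $h_\mu+E_\mu(t)$
and weighted covers of sets of full measure is known: Cao, Hu and Zhao
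\cite{chz} derive it for ergodic measures from the ergodic theorems.
What we have not seen elsewhere is the linear description in
Proposition \ref{thm:character} and its use to produce an ergodic
equilibrium measure. The geometric part is not new. It is due to
Falconer \cite{fa}, Solomyak \cite{so} and Jordan, Pollicott and Simon
\cite{jps}, and we include its proofs to make the argument complete.

We use the following notation. The alphabet $I$ is finite and
$\#I \ge 2$. The set $I^* = \bigcup_{n \ge 0} I^n$ of finite words
includes the empty word. We write $|w|$ for the length of a word and
$uv$ for a concatenation. On the \emph{symbol space} $I^\infty = I^\N$
the left shift is $\sigma$, and $x|_n$ is the word formed by the first
$n$ letters of $x$. The \emph{cylinder} $[w]$ consists of the sequences
beginning with $w$, and $[W] = \bigcup_{w \in W}[w]$ for
$W \subset I^*$. The $\sigma$--invariant Borel probability measures
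form a weakly compact set $\MM$. If $W$ is finite, then $[W]$ is open
and closed, so $\mu \mapsto \mu([W])$ is continuous. A measure
$\mu \in \MM$ is \emph{ergodic} if every Borel set
$Y = \sigma^{-1}(Y)$ has measure $0$ or $1$.

Section 2 contains the proof of the main result, Theorem
\ref{thm:main}. In Section 3 we compute the dimension of an
equilibrium measure on the symbol space and prepare the affine
setting. In Section 4 we project the measure into $\R^d$.

\section{Small collections and equilibrium measure}

Following \cite{ka}, a \emph{cylinder function} is a family of
functions $\psi_w^t : I^\infty \to (0,\infty)$, indexed by $t \ge 0$
and nonempty words $w$, with $\psi_w^0 \equiv 1$, such that for all
nonempty words $u,v,w$ and all $x,y \in I^\infty$
\begin{itemize}
  \item[(1)] $\psi_w^t(x) \le K_t \psi_w^t(y)$, where $K_t$ depends
  only on $t$;
  \item[(2)] $\psi_{uv}^t(x) \le \psi_u^t(vx)\,\psi_v^t(x)$;
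  \item[(3)] $\as_\delta^{|w|}\psi_w^t(x) \le \psi_w^{t+\delta}(x) \le
  \ys_\delta^{|w|}\psi_w^t(x)$ for $\delta>0$, where
  $\as_\delta,\ys_\delta \in (0,1)$ depend only on $\delta$ and tend
  to $1$ as $\delta \searrow 0$.
\end{itemize}
Put $\psi^t(w) = \sup_x \psi_w^t(x)$, with value $1$ on the empty
word. Then $\psi^t(uv) \le \psi^t(u)\psi^t(v)$ by (2). The
\emph{topological pressure}, and the \emph{energy} and \emph{entropy}
of $\mu \in \MM$, are
\begin{align*}
  P(t) &= \lim_{n \to \infty} \tfrac1n \log \sum_{w \in I^n} \psi^t(w), \\
  E_\mu(t) &= \lim_{n \to \infty} \tfrac1n \sum_{w \in I^n}
              \mu([w]) \log\psi^t(w), \\
  h_\mu &= -\lim_{n \to \infty} \tfrac1n \sum_{w \in I^n}
              \mu([w]) \log\mu([w]).
\end{align*}
As usual, each limit exists and equals the infimum over $n$ by
Fekete's lemma on subadditive sequences. The first two are finite by
(3). In \cite{ka} they are written with $\psi_w^t(x)$ for a fixed $x$
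in place of $\psi^t(w)$, which by (1) gives the same values. By (3),
the pressure decreases strictly and continuously from $\log\#I$ to
$-\infty$, so it has a unique zero, and this zero is positive. A
measure $\mu \in \MM$ satisfying \eqref{eq:equilibrium} is a
\emph{$t$--equilibrium measure}.

Fix $t \ge 0$ and give each word the weight
$p(w) = e^{-|w|P(t)}\psi^t(w)$. Then $p(uv) \le p(u)p(v)$, and
$p(w) \ge c^{|w|}$ for some $c>0$ by (3). Since $P(t)$ is both an
infimum and a limit, the sums $\sum_{w \in I^n}p(w)$ are at least $1$
and grow subexponentially. Thus
\begin{equation} \label{eq:critical}
  \sum_{w \in I^*} p(w) = \infty, \qquad
  \sum_{w \in I^*} p(w)e^{-\delta|w|} < \infty
  \quad\text{for all } \delta>0.
\end{equation}
For $\mu \in \MM$ the functions
\begin{equation*}
  f_n^\mu(x) = \log\frac{p(x|_n)}{\mu([x|_n])}
\end{equation*}
are finite $\mu$--almost everywhere, and the definitions say that
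\begin{equation} \label{eq:defect}
  h_\mu + E_\mu(t) - P(t) = \lim_{n \to \infty} \tfrac1n \int f_n^\mu \,d\mu.
\end{equation}
For any $g : I^n \to \R$, Jensen's inequality gives
\begin{equation} \label{eq:jensen}
  \int \bigl( f_n^\mu(x) + g(x|_n) \bigr)\,d\mu(x)
  \le \log \sum_{w \in I^n} p(w)e^{g(w)}.
\end{equation}
The case $g=0$ shows that $h_\mu + E_\mu(t) \le P(t)$.

\begin{definition}
  Let $\eps>0$. A finite collection $W$ of nonempty words is
  \emph{$\eps$--small} if
  \begin{equation} \label{eq:small}
    \Biggl( \sum_{u \in W} p(u)e^{\eps|u|} \Biggr)
    \Biggl( \sum_{v \in I^*} p(v)e^{-\eps^2|v|} \Biggr) < 1.
  \end{equation}
\end{definition}

Let $N_W(w)$ be the number of positions in $w$ at which a subword of
$w$ belonging to $W$ begins. If the words of $W$ have length at most
$L$, then for all $x \in I^\infty$ and $n \in \N$
\begin{equation} \label{eq:visits}
  N_W(x|_n) \ge \#\{ 0 \le j < n : \sigma^j(x) \in [W] \} - L.
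\end{equation}
The next lemma implies that the words in which an $\eps$--small
collection occurs with frequency at least $\eps$ have finite total
weight.

\begin{lemma} \label{thm:counting}
  Suppose $W$ is $\eps$--small. Then
  \begin{equation*}
    \sum_{w \in I^*} p(w)\,e^{\eps N_W(w) - \eps^2|w|} < \infty.
  \end{equation*}
\end{lemma}

\begin{proof}
  Read $w$ from the left. At the first position where a subword
  belonging to $W$ begins, mark the shortest such subword, and
  continue in the same way after its end. This writes
  \begin{equation*}
    w = v_0u_1v_1 \cdots u_rv_r
  \end{equation*}
  with $r \ge 0$, $u_j \in W$ and $v_j \in I^*$. Every position
  counted by $N_W(w)$ lies in some $u_j$, so
  $N_W(w) \le \sum_j |u_j|$. Also $|w| \ge \sum_j |v_j|$. By
  submultiplicativity,
  \begin{equation*}
    p(w)\,e^{\eps N_W(w) - \eps^2|w|} \le
    \prod_{j=1}^r p(u_j)e^{\eps|u_j|} \prod_{j=0}^r p(v_j)e^{-\eps^2|v_j|}.
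  \end{equation*}
  The pieces determine $w$. Hence, if $U$ and $V$ are the two factors
  in \eqref{eq:small}, the sum over $w$ is at most
  $\sum_{r \ge 0} U^rV^{r+1}$. This is finite, as $V<\infty$ by
  \eqref{eq:critical} and $UV<1$.
\end{proof}

\begin{proposition} \label{thm:character}
  For $\mu \in \MM$ the following are equivalent:
  \begin{itemize}
    \item[(a)] $\mu$ is a $t$--equilibrium measure;
    \item[(b)] $\mu([W]) \le \eps$ whenever $\eps>0$ and $W$ is
    $\eps$--small;
    \item[(c)] $\liminf_{n \to \infty} \tfrac1n f_n^\mu(x) \ge 0$ for
    $\mu$--almost all $x$.
  \end{itemize}
\end{proposition}

\begin{proof}
  Assume (a) and let $W$ be $\eps$--small. Apply \eqref{eq:jensen}
  with $g(w) = \eps N_W(w) - \eps^2 n$. The right--hand side is
  bounded above in $n$ by Lemma \ref{thm:counting}, while
  $\int N_W(x|_n)\,d\mu(x) \ge n\mu([W]) - L$ by \eqref{eq:visits} and
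  invariance. Dividing by $n$ and using \eqref{eq:defect}, we get
  $\eps\mu([W]) - \eps^2 \le 0$. This is (b).

  Assume (b). Take $0<\eps<\gamma$ and, for $k \ge 1$, let $B_k$
  consist of the words $u$ with $|u| \ge k$ and
  $p(u) < e^{-\gamma|u|}\mu([u])$. Then
  \begin{equation*}
    \sum_{u \in B_k} p(u)e^{\eps|u|} \le \sum_{n \ge k} e^{-(\gamma-\eps)n}.
  \end{equation*}
  So for large $k$ every finite subset of $B_k$ is $\eps$--small, and
  therefore $\mu([B_k]) \le \eps$. Every $x$ with
  $\liminf_n \tfrac1n f_n^\mu(x) < -\gamma$ lies in $[B_k]$. Letting
  $\eps \searrow 0$ and then $\gamma \searrow 0$ gives (c).

  Assume (c). Since $\tfrac1n f_n^\mu \ge \log c$, Fatou's lemma and
  \eqref{eq:defect} give $h_\mu + E_\mu(t) \ge P(t)$. The opposite
  inequality always holds, so we have (a).
\end{proof}

Condition (b) now gives existence, and condition (c) gives ergodicity.

\begin{theorem} \label{thm:main}
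  Every cylinder function has, for each $t \ge 0$, an ergodic
  $t$--equilibrium measure.
\end{theorem}

\begin{proof}
  Suppose that no invariant measure satisfies (b). Then the open sets
  $\{ \mu : \mu([W]) > \eps \}$, where $\eps>0$ and $W$ is
  $\eps$--small, cover $\MM$. Take a finite subcover, given by
  $(W_1,\eps_1),\ldots,(W_q,\eps_q)$, and let $L$ bound the lengths of
  the words in these collections. For a word $w$ of length $n \ge 1$
  put $x = www\cdots$. The measure
  $\tfrac1n\sum_{j=0}^{n-1}\delta_{\sigma^j(x)}$ is invariant, so for
  some $k$ it gives $[W_k]$ mass greater than $\eps_k$. By
  \eqref{eq:visits}, $N_{W_k}(w) \ge \eps_k n - L$. Consequently every
  nonempty word satisfies
  \begin{equation*}
    p(w) \le \sum_{k=1}^q e^{\eps_kL}\,
    p(w)\,e^{\eps_kN_{W_k}(w) - \eps_k^2|w|}.
  \end{equation*}
  Lemma \ref{thm:counting} now gives $\sum_w p(w) < \infty$, contrary
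  to \eqref{eq:critical}.

  Thus the set of $t$--equilibrium measures is nonempty, and by (b) it
  is compact. Choose $\mu$ in this set maximising the continuous,
  strictly convex function
  $\mu \mapsto \sum_{w \in I^*} 2^{-|w|}\mu([w])^2$. Suppose that a
  Borel set $Y = \sigma^{-1}(Y)$ has $0<\mu(Y)<1$. The normalised
  restrictions of $\mu$ to $Y$ and to its complement are invariant.
  Each is at most a constant multiple of $\mu$, so each inherits (c)
  and is a $t$--equilibrium measure. They are distinct and $\mu$ is a
  proper convex combination of them, which contradicts the choice of
  $\mu$. Hence $\mu$ is ergodic.
\end{proof}

\begin{remark}
  For $\gamma>0$ we have
  $\mu(\{ f_n^\mu > \gamma n \}) \le e^{-\gamma n}\sum_{w \in I^n}p(w)$,
  which is summable by \eqref{eq:critical}. The Borel--Cantelli lemma
  and (c) therefore show that every $t$--equilibrium measure satisfies
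  \begin{equation*}
    \lim_{n \to \infty} \tfrac1n \log\frac{\psi^t(x|_n)}{\mu([x|_n])} = P(t)
  \end{equation*}
  almost everywhere. This is the formula obtained in \cite{ka}, for
  ergodic measures, from the two ergodic theorems.
\end{remark}

\section{Equilibrium dimension and affine iterated function system}

We first read off the dimension of an equilibrium measure in the
symbol space. For $s \ge 0$ and $Y \subset I^\infty$ let
\begin{equation*}
  \GG^s(Y) = \lim_{n \to \infty} \inf\Biggl\{ \sum_{w \in W}\psi^s(w) :
  Y \subset [W] \text{ and } |w| \ge n \text{ for all } w \in W \Biggr\}.
\end{equation*}
The \emph{equilibrium dimension} of $Y$ is
$\dime(Y) = \inf\{ s \ge 0 : \GG^s(Y)=0 \}$. In \cite{ka} an average
of $\psi_w^s$ is used instead of the supremum, which by (1) gives the
same dimension. The equilibrium dimension of a probability measure,
and likewise its Hausdorff dimension, is the infimum of the dimensions
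of the Borel sets of full measure.

\begin{theorem} \label{thm:symbolic}
  Let $t$ be the zero of the pressure and let $\mu$ be any
  $t$--equilibrium measure. If $0 \le s<t$, then
  \begin{equation} \label{eq:density}
    D_s(x) := \sum_{n=0}^\infty \frac{\mu([x|_n])}{\psi^s(x|_n)} < \infty
  \end{equation}
  for $\mu$--almost all $x$. Moreover, $\dime(Y)=t$ for every Borel
  set with $\mu(Y)>0$. In particular,
  $\dime(\mu) = \dime(I^\infty) = t$.
\end{theorem}

\begin{proof}
  Here $p = \psi^t$. By (3), the $n$th term in \eqref{eq:density} is
  at most $\ys_{t-s}^{\,n}\exp(-f_n^\mu(x))$, so the series converges
  almost everywhere by Proposition \ref{thm:character}(c).

  If $\mu(Y)>0$, then $Y' = \{ x \in Y : D_s(x) \le M \}$ has positive
  measure for some $M$. Any cylinder $[w]$ meeting $Y'$ has
  $\mu([w]) \le M\psi^s(w)$, and hence $\GG^s(Y) \ge \mu(Y')/M > 0$.
  This holds for each $s<t$. For $s>t$ we have $P(s)<0$, and the
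  covers $W=I^n$ show that $\GG^s(I^\infty)=0$.
\end{proof}

Next we turn to the affine setting. Let $A_i$, $i \in I$, be
invertible $d \times d$ matrices with
$\varrho = \max_i \|A_i\| < 1$, and write
$A_w = A_{w_1}\cdots A_{w_n}$, the empty product being the identity.
Each $a = (a_i)_{i \in I} \in \R^{d\#I}$ determines the \emph{affine
iterated function system} $\fii_i(z) = A_iz + a_i$ and the projection
\begin{equation} \label{eq:projection}
  \pi_a(x) = \lim_{n \to \infty} \fii_{x_1} \circ \cdots \circ \fii_{x_n}(0)
  = \sum_{n=0}^\infty A_{x|_n}a_{x_{n+1}},
\end{equation}
which is continuous in $(a,x)$. The \emph{self--affine set} is
$E(a) = \pi_a(I^\infty)$.

Let $\alpha_1 \ge \cdots \ge \alpha_d$ be the singular values of an
invertible matrix $A$. Its \emph{singular value function} is given by
$\alpha^0(A)=1$ and
\begin{equation*}
  \alpha^s(A) =
  \begin{cases}
    \alpha_1\cdots\alpha_{l-1}\alpha_l^{s-l+1}, &
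      0<s \le d,\ l = \lceil s \rceil, \\
    (\alpha_1\cdots\alpha_d)^{s/d}, & s>d.
  \end{cases}
\end{equation*}
It is submultiplicative, $\alpha^s(AB) \le \alpha^s(A)\alpha^s(B)$; see
\cite[Lemma 2.1]{fa}. Thus $\psi_w^s \equiv \alpha^s(A_w)$ is a
cylinder function, with $\ys_\delta = \varrho^\delta$ and
$\as_\delta = \min_i \|A_i^{-1}\|^{-\delta}$. We use this cylinder
function from now on. The two geometric estimates we need are the
following.

\begin{lemma} \label{thm:upper}
  Suppose $P(t)=0$. Then $\dimh(E(a)) \le \min\{t,d\}$ for every $a$.
\end{lemma}

\begin{proof}
  This is the covering argument of \cite{fa}. We may assume $t<d$.
  Take $t<s \le d$, put $l = \lceil s \rceil$, and let $E(a)$ lie in a
  ball of diameter $b>0$. The set $\pi_a([w])$ is a translate of
  $A_wE(a)$, so it lies in a rectangular box with sides
  $b\alpha_1,\ldots,b\alpha_d$, where the $\alpha_k$ are the singular
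  values of $A_w$. This box is covered by at most
  $\prod_{k<l}(2\alpha_k/\alpha_l)$ cubes of side
  $b\alpha_l \le b\varrho^{|w|}$. The $s$th powers of their diameters
  add up to at most $2^d(b\sqrt d)^s\alpha^s(A_w)$. As $P(s)<0$,
  summing over $w \in I^n$ and letting $n \to \infty$ gives
  $\HH^s(E(a))=0$.
\end{proof}

We write $\LL$ for Lebesgue measure on $\R^{d\#I}$ and
$Q_R = \{ a : |a_i| \le R \text{ for all } i \}$.

\begin{lemma} \label{thm:transversal}
  Suppose $\varrho<\tfrac12$ and $R \ge 1$. There is a constant $C$
  such that
  \begin{equation*}
    \LL\bigl( \{ a \in Q_R : |\pi_a(x)-\pi_a(y)| \le r \} \bigr)
    \le \frac{Cr^s}{\alpha^s(A_w)}
  \end{equation*}
  whenever $r>0$, $0 \le s \le d$, and $x \ne y$ have longest common
  prefix $w$.
\end{lemma}

\begin{proof}
  We follow \cite{fa} and \cite{so}, in the form used in \cite{jps}.
  Write $x=wx'$ and $y=wy'$, where $x'$ and $y'$ begin with letters
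  $i \ne j$. By \eqref{eq:projection},
  $\pi_a(x)-\pi_a(y) = A_wz(a)$, where
  \begin{equation*}
    z(a) = \pi_a(x')-\pi_a(y') = a_i - a_j + \sum_{k \in I} T_ka_k
  \end{equation*}
  and the matrices $T_k$ satisfy $\sum_k\|T_k\| \le 2\eta$ with
  $\eta = \sum_{n \ge 1}\varrho^n < 1$. Exchanging $x$ and $y$ if
  necessary, we may assume $\|T_i\| \le \eta$. When the other
  translations are fixed, the affine map $a_i \mapsto z(a)$ then
  multiplies volumes by at least $(1-\eta)^d$.

  On $Q_R$ we have $|z(a)| \le 4R$. The set
  $\{ z : |z| \le 4R,\ |A_wz| \le r \}$ lies in a rectangular box with
  sides $8R\min\{1,r/\alpha_k\}$, where the $\alpha_k$ are the singular
  values of $A_w$. Now $\alpha^s(A_w) = \prod_k\alpha_k^{\theta_k}$
  with $\theta_k \in [0,1]$ and $\sum_k\theta_k = s$, and
  $\min\{1,r/\alpha_k\} \le (r/\alpha_k)^{\theta_k}$. So the box has
  volume at most $(8R)^dr^s/\alpha^s(A_w)$. Integrating first over
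  $a_i$ and then over the other translations proves the claim.
\end{proof}

\section{Dimension of the projected measure}

It remains to combine \eqref{eq:density} with Lemma
\ref{thm:transversal}. For the ergodic measure of Theorem
\ref{thm:main}, the result is K\"aenm\"aki's partial answer to the
question of Kenyon and Peres \cite{kp} on ergodic invariant measures
of full dimension.

\begin{theorem}
  Suppose $\|A_i\|<\tfrac12$ for all $i \in I$, let $t$ be the zero of
  the pressure of the singular value function, and let $\mu$ be any
  $t$--equilibrium measure. Put $m_a = \mu \circ \pi_a^{-1}$. Then
  \begin{equation*}
    \dimh(m_a) = \dimh(E(a)) = \min\{t,d\}
  \end{equation*}
  for $\LL$--almost all $a \in \R^{d\#I}$. In particular, there is an
  ergodic $\mu \in \MM$ whose projection has full dimension on $E(a)$
  for almost all $a$.
\end{theorem}

\begin{proof}
  Fix $0<q<s<\min\{t,d\}$ and $R \ge 1$. By Theorem
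  \ref{thm:symbolic}, $\mu$--almost every $x$ has $D_s(x)<\infty$.
  Such an $x$ is not an atom, because $\alpha^s(A_w) \le 1$ for all
  $w$. Sorting the points $y \ne x$ by their longest common prefix
  with $x$, we get from Fubini's theorem and Lemma
  \ref{thm:transversal} that
  \begin{equation*}
    \int_{Q_R} m_a\bigl( B(\pi_a(x),r) \bigr)\,d\LL(a)
    \le \sum_{n=0}^\infty \mu([x|_n])\frac{Cr^s}{\alpha^s(A_{x|_n})}
    = CD_s(x)r^s,
  \end{equation*}
  where balls are closed. Therefore
  $\sum_{k \ge 0} 2^{kq}m_a\bigl( B(\pi_a(x),2^{-k}) \bigr)$ is finite
  for almost all $a \in Q_R$. By Fubini's theorem again, almost every
  $a \in Q_R$ satisfies
  \begin{equation*}
    \sup_{r>0} r^{-q}m_a\bigl( B(z,r) \bigr) < \infty
    \quad\text{for $m_a$--almost all } z.
  \end{equation*}

  Fix such an $a$ and a Borel set $F$ with $m_a(F)>0$. For some $M$,
  the supremum is at most $M$ on a subset $F' \subset F$ of positive
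  measure. A set of diameter $r$ meeting $F'$ has measure at most
  $Mr^q$, so $\HH^q(F) \ge m_a(F')/M > 0$. Thus $\dimh(m_a) \ge q$.
  Letting $q \nearrow \min\{t,d\}$ and $R \to \infty$ along sequences,
  we obtain $\dimh(m_a) \ge \min\{t,d\}$ for almost all $a$. Since
  $m_a(E(a))=1$, Lemma \ref{thm:upper} gives the stated equalities.
  The last claim follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
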